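\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\len}{len}

\title{Characteristic covers of surfaces via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biringer, Chandran, Cremaschi, Tao, Vlamis, Wang and Whitfield proved that a characteristic cover of an orientable surface is one of four surfaces, unless it is locally finite. We give a short proof that needs neither Stallings's theorem nor actions on trees. It also applies to locally finite covers of infinite degree, and so answers a question of those authors.
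\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Which surfaces arise as characteristic covers of other surfaces? In infinite degree there are only four, and the purpose of this note is to prove this by elementary surface topology.

\begin{theorem}[Characteristic covers]\label{thm:main}
Let $\tilde S\to S$ be an infinite-degree cover of an orientable borderless surface. Assume that either
\begin{enumerate}
\item[(a)] $S$ has finite type and the cover is geometrically characteristic, or
\item[(b)] $S$ has infinite type and the cover is characteristic.
\end{enumerate}
Then $\tilde S$ is the disc, the flute surface, the Loch Ness monster surface or the spotted Loch Ness monster surface.
\end{theorem}

Here the cover associated with $N<\pi_1(S,p)$ is \emph{characteristic} if all automorphisms of $\pi_1(S,p)$ preserve $N$, and \emph{geometrically characteristic} if those induced by homeomorphisms of $(S,p)$ do. Either condition implies that the cover is regular and that all homeomorphisms of $S$ lift.

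Part (a) is due to Biringer--Chandran--Cremaschi--Tao--Vlamis--Wang--Whitfield \cite[Theorem 1.5]{covers}. They also prove (b) for covers that are not \emph{locally finite}, that is, whose deck group has an infinite finitely generated subgroup \cite[Theorem 1.7]{covers}, and they ask whether this assumption can be dropped \cite[Question 1.4]{covers}. Theorem \ref{thm:main} says that it can; we know of no earlier answer. Our proof gives more in case (a) too: it applies to any infinite regular cover to which some nonzero power of each Dehn twist lifts.

The proof of (a) in \cite{covers} builds on an argument of Aramayona--Leininger--McLeay \cite[Proposition 3.3]{ALM}. It starts from Swarup's relative version \cite{Swarup} of Stallings's theorem, which has to be translated from group cohomology. It then maps the cover equivariantly to a tree, cuts the cover recursively into pieces with at most one end, and checks Serre's fixed point criterion on generating sets that depend on the topology of $S$. Infinite type requires a further exhaustion argument. For closed $S$ there is a brief proof by Atarihuana--Garc\'ia--Hidalgo--Quispe--Ram\'irez Maluendas \cite[Proposition 6.1]{dessins}, which needs $S$ to cover a triangle orbifold regularly. It rests on the fact that quotients of triangle groups have at most one end, which is again deduced from the theorems of Stallings and Serre, as in \cite{ARV}. The proof below uses none of this machinery, makes no distinction of genus, and treats finite and infinite type together.

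\subsection{Ideas of the proof}

As in \cite{covers}, the task is to show that the cover has one end, disregarding punctures. Think of $S$ as closed, and suppose that $\tilde S$ has several ends. Call a closed curve on $S$ \emph{two-ended} if it lifts to a line joining different ends. A classical argument provides such a curve, and two observations then give a contradiction.

\medskip

First, \emph{a two-ended curve with the fewest double points is simple}. Otherwise, the three curves obtained by smoothing a double point are not two-ended. They bound a singular pair of pants, and pulling back $\tilde S$ gives a regular cover of a pair of pants with several ends. This is impossible, because a shortest multicurve separating those ends would project to a simple multicurve in the pants.

\medskip

Second, \emph{no nonzero power of the Dehn twist about a two-ended simple curve lifts}. A multicurve that separates $\tilde S$ has algebraic intersection number zero with every closed curve. But after many twists its image would wind along the two-ended line, creating many crossings that do not cancel, since all twisting is in the same direction.

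\medskip

Several ingredients come from elsewhere. We take from \cite{covers} the reduction to a statement about one end, the distinction between one-ended and two-ended curves, and the use of free factors in infinite type. Lemma \ref{lem:hopf} goes back to Hopf \cite{Hopf} and Freudenthal \cite{Freudenthal}. The statement of Lemma \ref{lem:pants} also follows from \cite[Corollary 3.4]{covers}. We prove it directly by the exchange and round-off trick of Meeks--Yau \cite{MY} and Freedman--Hass--Scott \cite{FHS}, which also underlies Niblo's proof of Stallings's theorem \cite{Niblo}. Lemma \ref{lem:simple} imitates the usual induction with the trace identity for $\mathrm{SL}_2$, and draws curves in a triangulation as in \cite{Dunwoody}. The count in Lemma \ref{lem:twist} adapts the familiar formula for the action of a lifted twist on the homology of a finite cover; see for instance \cite[\S 2.2]{BPS}.

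\subsection{Outline of the paper}

Section \ref{sec:background} lists the standard facts that we use and defines cuts. Section \ref{sec:char} contains the proof of Theorem \ref{thm:main}. As an application, \S\ref{sec:homology} recovers the description of homology covers given in \cite{covers}.

\section{Background}\label{sec:background}

\subsection{Conventions}

Surfaces and their covers are connected, oriented and second countable. They may have boundary unless they are called \emph{borderless}. Following \cite{covers}, $M_\circ$ is the surface $M$ with its noncompact boundary components deleted. A subset of $M$ is \emph{unbounded} if its closure is not compact.

The deck group of a regular cover $\pi\colon\tilde S\to S$ is always called $Q$. It acts freely and properly: if $K,K'\subset\tilde S$ are compact, then $qK$ meets $K'$ for only finitely many $q\in Q$.

\subsection{Classification of surfaces}\label{sec:classification}

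By the classification theorem \cite{Richards}, a one-ended borderless surface is determined by its genus. It is the disc in genus zero, and the \emph{Loch Ness monster surface} in infinite genus. Deleting any infinite closed discrete subset from these gives the \emph{flute surface} and the \emph{spotted Loch Ness monster surface}, respectively.

\subsection{Curves and geodesics}

A \emph{circle} is a piecewise smooth simple closed curve. We use the following textbook facts; see \cite{Epstein}, \cite[\S 1.6]{Buser} and \cite[\S 1.2]{FM}.
\begin{enumerate}
\item[(F1)] A null-homotopic circle bounds a disc. Two disjoint homotopic circles that are not null-homotopic bound an annulus.
\item[(F2)] Let $M$ cover a compact hyperbolic surface with geodesic boundary. Take finitely many disjoint, pairwise non-homotopic circles in the interior of $M$, none homotopic to a point or to a boundary circle. A compactly supported isotopy carries them to disjoint simple closed geodesics in the interior of $M$. Each circle that was not already geodesic becomes strictly shorter.
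\item[(F3)] A hyperbolic pair of pants with geodesic boundary has only finitely many closed geodesics below any given length, and has no simple closed geodesic in its interior.
\end{enumerate}

\subsection{Ends and cuts}

\begin{definition}
For an open subset $A$ of a surface $M$, put $A^*=M\sm\overline A$. We call $A$ a \emph{cut} if $A$ and $A^*$ are both unbounded and have the same frontier $\Fr A$, which is a finite union of disjoint circles in the interior of $M$.
\end{definition}

\begin{lemma}\label{lem:cut}
If $M_\circ$ has more than one end, then $M$ has a cut $A$ such that $A$ and $A^*$ are connected.
\end{lemma}

\begin{proof}
Choose a compact connected subsurface of $M_\circ$, whose frontier consists of interior circles, with at least two unbounded complementary components. The frontier $Z$ of one such component divides $M_\circ$ into two unbounded connected sets, and hence divides $M$ into two connected sets. If one of them were bounded in $M$, it would contain no noncompact component of $\partial M$, and so would be bounded in $M_\circ$.
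\end{proof}

\begin{definition}
Let $\tilde S\to S$ be a regular cover. An element $g\in Q$ \emph{crosses} a cut $A\subset\tilde S$ if for some $x\in\tilde S$,
\[
g^nx\in A\quad\text{and}\quad g^{-n}x\in A^*\qquad\text{for all large }n.
\]
We call $g$ \emph{two-ended} if it crosses some cut.
\end{definition}

Such a $g$ has infinite order. The displayed condition then holds for every $x$, since only finitely many translates of a given path meet $\Fr A$. Conjugates and inverses of two-ended elements are two-ended, so we may call a closed curve on $S$ \emph{two-ended} if its image in $Q$ is.

\section{Characteristic covers}\label{sec:char}

\subsection{Reduction to one end}

Both parts of Theorem \ref{thm:main} follow from a single statement.

\begin{proposition}\label{prop:oneend}
Let $\pi\colon\tilde S\to S$ be a regular cover such that
\begin{enumerate}
\item every Dehn twist of $S$ has a nonzero power that lifts to a homeomorphism of $\tilde S$, and
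\item every cut of $\tilde S$ contains infinitely many points of some $Q$-orbit.
\end{enumerate}
Then $\tilde S_\circ$ has at most one end.
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace each isolated planar end of $S$ by a boundary circle, extend the cover, and keep the same notation. Now $S$ is compact in case (a), and we have to identify the interior of $\tilde S$. Hypothesis (1) holds because all Dehn twists lift.

To check (2), let $A$ be a cut. In case (a), put $X=S$. In case (b), choose a compact connected subsurface $X\supset\pi(\Fr A)$ such that each component of $S\sm X$ is unbounded and is attached to $X$ along a single circle. Suppose that $A\subset\pi^{-1}(X)$, and take a compact connected set $K$ with $\pi(K)\supset X$. Infinitely many translates $qK$ meet $A$, and only finitely many meet $\Fr A$. So infinitely many lie in $A$, which gives (2).

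Otherwise we are in case (b), and $A$ contains a component of $\pi^{-1}(V)$ for some component $V$ of $S\sm X$. It is enough to show that $\pi_1(V)$ has infinite image in $Q$. Let $c$ be the frontier circle of $V$. Cutting $\overline V$ along a proper ray that starts on $c$ gives $\pi_1(\overline V)=\langle c\rangle*F$, so $\pi_1(S)=\pi_1(S\sm V)*F$ by van Kampen's theorem. The free group $F$ has infinite rank, since $V$ is unbounded and no end of $S$ has an annular neighborhood. If two basis elements $e,e'$ of $F$ had the same image in $Q$, then the kernel $N$ of $\pi_1(S)\to Q$ would contain $e^{-1}e'$, which belongs to a free basis of $\pi_1(S)$. Being characteristic, $N$ would contain that whole basis, and $Q$ would be trivial. This proves (2).

As $Q$ is infinite, $\tilde S_\circ$ is noncompact, so it has exactly one end by Proposition \ref{prop:oneend}. Every compact set has infinitely many disjoint translates. Hence the genus of $\tilde S_\circ$ is zero or infinite, and so is its number of boundary circles. Capping these circles with discs gives a surface $Y$ that is the disc or the Loch Ness monster surface. The interior of $\tilde S$ is homeomorphic to $Y$ minus the centers of the caps, and \S\ref{sec:classification} finishes the proof.
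\end{proof}

\subsection{Two-ended curves}

In the rest of this section, $\tilde S\to S$ is an arbitrary regular cover.

\begin{lemma}[Finding a two-ended element]\label{lem:hopf}
Let $A\subset\tilde S$ be a cut. If each of $A$ and $A^*$ is connected and contains infinitely many points of some orbit, then some $g\in Q$ crosses $A$.
\end{lemma}

\begin{proof}
Take $x$ whose orbit meets $A$ in an infinite set, and a compact connected set $K$ containing $x$ and $\Fr A$. Only finitely many translates of $K$ meet $\Fr A$, so $pK\subset A$ for some $p\in Q$. The connected set $\overline{A^*}$ then misses $p\Fr A$, so it lies in $pA^*$ or in $pA$. Taking complements,
\[
p\overline A\subset A\quad\text{or}\quad p\overline{A^*}\subset A.
\]
Symmetrically, some $q\in Q$ has $q\overline{A^*}\subset A^*$ or $q\overline A\subset A^*$. It follows that $g\overline A\subset A$ for some $g\in\{p,q^{-1},pq\}$. For $y\in\Fr A$ and $n\ge1$ we get $g^ny\in A$ and $g^{-n}y\notin\overline A$.
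\end{proof}

To make a two-ended curve simple, we need one fact about pairs of pants.

\begin{lemma}[Covers of pants]\label{lem:pants}
A regular cover $\tilde P$ of a compact pair of pants $P$ has no cuts.
\end{lemma}

\begin{proof}
Suppose that it has one. Give $P$ a hyperbolic metric with geodesic boundary, lift it, and write $\len(A)$ for the length of the frontier of a cut $A$.

Any cut whose frontier is not geodesic can be replaced by a strictly shorter cut whose frontier is geodesic. Indeed, suppose that a frontier circle is homotopic to a point, to a boundary circle, or to another frontier circle. Exchanging $A$ and $A^*$ inside the disc or annulus given by (F1) removes this circle and adds none. When no such circles remain, apply (F2). These changes have compact support, so both sides stay unbounded. By (F3), the lengths of cuts with geodesic frontier take only finitely many values below any bound. So there is a cut $A$ of least length $L$, and every cut of length $L$ has geodesic frontier.

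A component of $\Fr A$ projects to a closed geodesic in the interior of $P$, which crosses itself by (F3). Since the cover is regular, $A$ has a translate $B$ such that $\Fr A$ and $\Fr B$ cross transversely at some point $y$. None of $A,A^*,B,B^*$ is bounded. So, after replacing $B$ by $B^*$ if necessary, both $A\cap B$ and $A^*\cap B^*$ are unbounded. These two sets are then cuts, and
\[
\len(A\cap B)+\len(A^*\cap B^*)\le\len(A)+\len(B)=2L,
\]
because an arc lying in just one of $\Fr A$ and $\Fr B$ is counted once on the left, and a circle lying in both is counted at most twice. But each of the two new frontiers has a corner at $y$, so each is longer than $L$. This is a contradiction.
\end{proof}

\begin{lemma}[Removing double points]\label{lem:simple}
If $Q$ has a two-ended element, then $S$ contains a two-ended simple closed curve.
\end{lemma}

\begin{proof}
Among two-ended closed curves in general position, choose $\gamma$ with the fewest double points, and suppose that it has one. Based at that point, $\gamma$ is a product $ab$ of two loops. The two ways of smoothing the point represent $a$, $b$ and $ab^{-1}$ by curves with fewer double points, so none of these three is two-ended.

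Let $P$ be a pair of pants, with free generators $\alpha,\beta$ of $\pi_1(P)$ chosen so that the boundary curves are $\alpha$, $\beta$ and $\alpha\beta^{-1}$. Take a map $P\to S$ sending $\alpha$ to $a$ and $\beta$ to $b$. Let $H<Q$ be the image of $\pi_1(P)$, and let $\tilde P\to P$ be the corresponding regular cover with deck group $H$. The map lifts to an $H$-equivariant map $f\colon\tilde P\to\tilde S$. The image $g\in H$ of $\alpha\beta$ crosses some cut $A\subset\tilde S$. We use $A$ to construct a cut of $\tilde P$, contradicting Lemma \ref{lem:pants}.

Lift a triangulation of $P$ to $\tilde P$. Color a vertex $v$ black if $f(v)\in A$ and white otherwise, and call an edge \emph{mixed} if its endpoints have different colors. Both colors occur infinitely often, since $g$ crosses $A$. The image of a mixed edge meets $\Fr A$. As there are finitely many $H$-orbits of edges and $H$ acts properly on $\tilde S$, only finitely many edges are mixed.

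In particular, along a noncompact component of $\partial\tilde P$ the color is eventually constant in each direction. The two limiting colors agree, because the stabilizer of the component is generated by a conjugate of the image of $a$, $b$ or $ab^{-1}$, which is not two-ended. So after recoloring finitely many vertices, no edge of $\partial\tilde P$ is mixed. Each triangle has zero or two mixed edges; when it has two, join their midpoints. These segments form finitely many disjoint circles in the interior of $\tilde P$ that separate the black vertices from the white ones. The black side is a cut.
\end{proof}

\subsection{Dehn twists}

\begin{lemma}[Twists that do not lift]\label{lem:twist}
If $\gamma\subset S$ is a two-ended simple closed curve, then no nonzero power of the Dehn twist $T$ about $\gamma$ lifts to a homeomorphism of $\tilde S$.
\end{lemma}

\begin{proof}
Choose oriented coordinates $(s,t)\in\BR/\BZ\times[0,1]$ on an annulus $U$ around $\gamma$, so that $T(s,t)=(s+t,t)$ on $U$ and $T$ is the identity elsewhere. As $\gamma$ has infinite order in $Q$, every component of the preimage of $U$ in $\tilde S$ is a strip. Fix one, $\tilde U$. A generator $g$ of its stabilizer crosses some cut $A$.

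Suppose that $T^k$ lifts, where $k\geq 1$. By regularity, some lift $\tau$ fixes a point $x\in\partial\tilde U$, and hence fixes the boundary line through $x$ pointwise. The deck transformations $\tau g\tau^{-1}$ and $g$ agree at $x$, so they are equal. Thus $\tau$ descends to the intermediate cover
\[
R=\tilde S/\langle g\rangle .
\]

Orient $Z=\Fr A$ so that paths from $A^*$ to $A$ have algebraic intersection number $1$ with it, and let the cycle $z$ be its image in $R$. If a closed curve $\delta$ in $R$ lifts to a path $\tilde\delta$ from a generic point $y$ to $g^my$, then
\begin{equation}\label{eq:dual}
\delta\cdot z=\sum_{j\in\BZ}(g^j\tilde\delta)\cdot Z
=\sum_{j\in\BZ}\bigl(\mathbf 1_A(g^{j+m}y)-\mathbf 1_A(g^jy)\bigr)=m,
\end{equation}
where the last equality holds because $g$ crosses $A$. Each curve of $\tau^n(z)$ lifts to a closed curve in $\tilde S$, so
\begin{equation}\label{eq:zero}
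\tau^n(z)\cdot z=0\qquad\text{for all }n.
\end{equation}

The preimage $W$ of $U$ in $R$ is a locally finite union of strips and annuli, and $\tilde U/\langle g\rangle$ is one of the annuli. The core of an annulus does not lift to a closed curve in $\tilde S$, so by \eqref{eq:dual} it has nonzero intersection number with $z$. Since $z$ is compact, there are only finitely many annuli. Write them as $U_i=\BR/d_i\BZ\times[0,1]$, in coordinates lifted from $U$, and let $c_i$ be their cores. After replacing $\tau$ by a power, and $k$ by the corresponding multiple, $\tau$ preserves each $U_i$.

Homotope $z$ so that it meets $W$ only in finitely many vertical segments $\{s\}\times[0,1]$. Let $z'$ be a small perturbation of $z$ of the same form, such that the projections of $z$ and $z'$ to $S$ are transverse. Then $\tau^n(z')$ meets $W$ in a fixed number of slanted segments $t\mapsto(s_0+knt,t)$. We count the signed crossings of $\tau^n(z')$ with $z$ as $n\to\infty$.
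\begin{itemize}
\item Outside $W$, the curves $\tau^n(z')$ and $z'$ have the same projection to $S$. The number of crossings there is at most the number of crossings between the projections of $z'$ and $z$, so it is $O(1)$.
\item In a strip, a slanted segment crosses a vertical one at most once. So all the strips together contribute $O(1)$.
\item In $U_i$, a slanted segment crosses a vertical one $kn/d_i+O(1)$ times. All these crossings have sign $\varepsilon'\varepsilon$, where $\varepsilon',\varepsilon\in\{\pm1\}$ record whether $t$ increases or decreases along the respective segments. The signs $\varepsilon$ of the vertical segments in $U_i$ add up to $c_i\cdot z$. So do the signs $\varepsilon'$ of the slanted ones, since $z'$ is homotopic to $z$ and $\tau$ preserves both $U_i$ and $t$.
\end{itemize}
Altogether,
\[
\tau^n(z)\cdot z=kn\sum_i\frac{(c_i\cdot z)^2}{d_i}+O(1).
\]
The sum is nonempty and its terms are positive. This contradicts \eqref{eq:zero}.
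\end{proof}

\subsection{Proof of Proposition \ref{prop:oneend}}

Suppose that $\tilde S_\circ$ has more than one end. Lemma \ref{lem:cut} gives a cut $A$ with $A$ and $A^*$ connected. Hypothesis (2) applies to both, so $Q$ has a two-ended element by Lemma \ref{lem:hopf}. Lemma \ref{lem:simple} gives a two-ended simple closed curve, and by Lemma \ref{lem:twist} the twist about it violates hypothesis (1). \qed

\medskip

For a locally finite cover, $Q$ is a torsion group, so the contradiction already comes at Lemma \ref{lem:hopf}.

\section{Homology covers}\label{sec:homology}

Let $\Lambda$ be $\BZ$ or $\BZ/n\BZ$ with $n\ge2$. The \emph{$\Lambda$-homology cover} of $S$ is the characteristic cover defined by $\pi_1(S)\to H_1(S,\Lambda)$. These covers are identified by two separate arguments in \cite[Theorems 1.2 and 1.3]{covers}. Since Theorem \ref{thm:main} allows locally finite covers, they can now be treated together.

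\begin{corollary}[Homology covers]
Let $S$ be a borderless surface with $H_1(S,\Lambda)$ infinite, and let $\tilde S$ be its $\Lambda$-homology cover.
\begin{enumerate}
\item For the annulus and the torus, $\tilde S$ is the disc. For the once-punctured torus, it is the flute surface.
\item If $\Lambda=\BZ$ and $S$ is a once-punctured closed surface of genus at least two, or if $\Lambda=\BZ/n\BZ$ and $S$ has an isolated planar end, then $\tilde S$ is the spotted Loch Ness monster surface.
\item In all other cases, $\tilde S$ is the Loch Ness monster surface.
\end{enumerate}
\end{corollary}

\begin{proof}
The covers in (1) are $\BR^2$ and $\BR^2\sm\BZ^2$. In general, let $Y\supset\tilde S$ be the capped surface from the proof of Theorem \ref{thm:main}. Give $S$ a complex structure in which all isolated planar ends are punctures. Then $Y$ is a Riemann surface on which $Q=H_1(S,\Lambda)$ acts properly and holomorphically.

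Suppose that $Y$ is topologically a disc. By uniformization, $Q$ is a discrete group of orientation-preserving isometries of the Euclidean or hyperbolic plane. It contains no nontrivial rotation, since the infinite abelian group $Q$ would fix its center. So $Y/Q$ has fundamental group $Q$, and is an annulus or a torus; in particular $\Lambda=\BZ$. As $S$ is obtained from $Y/Q$ by deleting a closed discrete set without changing the rank of $H_1$, we are in case (1).

Outside case (1), then, $Y$ is the Loch Ness monster surface. We have $\tilde S\ne Y$ exactly when the loop around some isolated planar end of $S$ has finite order in $Q$. For $\Lambda=\BZ/n\BZ$, every such loop does. For $\Lambda=\BZ$, the loop is null-homologous if $S$ has no other end. If there is another end, a proper line between the two meets the loop once, so the loop has infinite order. This gives (2) and (3).
\end{proof}

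\end{document}
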